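\documentclass[11pt,oneside]{amsart}
\usepackage[width=5.5in,height=8.8in]{geometry}
\usepackage{enumerate}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\title[An Effective Decomposition of the Ball into Chords]{An Effective Decomposition of the Ball into Chords}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\inte}{int}
\begin{document}
\sloppy
\begin{abstract}
We give an explicit partition of the closed $n$-dimensional ball into $k$-dimensional chords for all $1\leq k\leq n-2$, which solves Knaster's Problem 182 in the Scottish Book. More generally, every strictly convex body in $\R^n$ has a Borel partition of this kind. The range of $k$ cannot be enlarged to $n-1$.
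\end{abstract}
\maketitle

\section{Introduction}
For a convex body $K\subseteq \R^n$ and $1\leq k<n$, a \textit{$k$-chord} of $K$ is a set of the form
$$K\cap A,\quad \text{where $A$ is a $k$-dimensional affine subspace that meets } \inte K .$$
A $1$-chord is simply called a \textit{chord}. Chords contain their endpoints, so two disjoint chords may not meet even on the boundary of $K$.

A disc is not a disjoint union of chords. The closed unit ball $B^3\subseteq \R^3$ is such a union, but the usual proof chooses the chords one at a time along a well-ordering of the continuum. Knaster recorded these two facts in Problem 182 of the Scottish Book \cite{scottish}. He asked for an effective\footnote{We understand this word as it was used at the time: the partition has to be defined outright, with no appeal to the axiom of choice. Ours is given by formulas.} decomposition of $B^3$ into chords, and likewise of the $n$-dimensional ball $B^n$ into chords of dimension $k\leq n-2$. We know of no published solution to either part.

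We answer both parts of the problem. For all $1\leq k\leq n-2$, we write down a $\sigma$-compact partition of $B^n$ into $k$-chords, which consists of countably many semialgebraic families. The case of $B^3$ needs only Propositions \ref{sweep} and \ref{ball}. Roundness turns out to be inessential: Theorem \ref{main} gives a Borel partition into $k$-chords of every strictly convex body in $\R^n$, with no smoothness assumption.

These results are sharp in several respects (Proposition \ref{limits}). No convex body has a partition into $(n-1)$-chords. A partition of $B^n$ into $k$-chords is never compact, and when $n-k$ is odd, finitely many semialgebraic families do not suffice.

\textbf{Related Work.} The closest earlier results concern circles. Conway and Croft \cite{conway1964} partitioned $\R^3$ into unit circles by transfinite induction, and Jonsson and W\"astlund \cite{jonsson1998} extended that method to other curves. Szulkin \cite{szulkin1983} found an explicit partition of $\R^3$ into circles of varying radii, and Cobb \cite{cobb1996} showed that there is no continuous one. Our construction shares with Szulkin's the idea of filling a solid with surfaces that are easy to partition once a few points have been removed, the difficulty being to cover those points. See \cite{fatalini2025} for a recent account of the role of choice in such questions.

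\section{Chords of Convex Bodies}

This section fixes our terminology and collects the general facts that we need. For descriptive set theory we follow \cite{kechris1995}.

A \textit{convex body} is a compact convex set with non-empty interior. It is \textit{strictly convex} if the open segment between any two distinct points of it lies in its interior. A $k$-chord determines its affine hull, so we regard the set of $k$-chords of $K$ as an open subset of the manifold of $k$-dimensional affine subspaces of $\R^n$. A family of $k$-chords is called \textit{compact}, \textit{$\sigma$-compact} or \textit{Borel} if it is so as a subset of this manifold.

Let $K$ be strictly convex. A \textit{support} of $K$ at a point $p\in K$ is a non-zero affine function $\ell$ such that $\ell\geq 0$ on $K$ and $\ell(p)=0$. There is a support at every boundary point. Since a support is positive on $\inte K$, strict convexity gives
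\begin{equation}\label{positive}
\ell(x)>0\quad \text{for all } x\in K\setminus\{p\}.
\end{equation}

We call $p\in \partial K$ \textit{regular} if it belongs to a closed ball of positive radius contained in $K$. A boundary point nearest to a given interior point is regular, so regular points are dense in $\partial K$. The zero set of a support $\ell$ at a regular point $p$ is the tangent hyperplane of the ball. Hence an affine subspace $A$ through $p$ that is not contained in $\{\ell=0\}$ meets the interior of the ball. In that case $K\cap A$ is a strictly convex body in $A$, with interior $A\cap \inte K$, and $p$ is a regular point of it.

We will twice use the fact that a convex set which contains a dense subset of an open set $U$ contains $U$. We also need the following two standard results. The first is due to Lusin and Souslin \cite[Theorem 15.1]{kechris1995}, and the second is a special case of the Arsenin--Kunugui Theorem \cite[Theorem 18.18]{kechris1995}.

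\begin{theorem}\label{dst}
\leavevmode
\begin{enumerate}[\upshape (a)]
\item The image of a Borel subset of a Polish space under an injective Borel map into a Polish space is Borel.
\item Every $\sigma$-compact set $R\subseteq \R^a\times \R^b$ contains the graph of a Borel function defined on the projection of $R$ to $\R^a$.
\end{enumerate}
\end{theorem}

The next lemma reduces chords of any dimension to segments.

\begin{lemma}\label{lift}
Let $K\subseteq \R^n$ be a strictly convex body, let $2\leq m\leq n$, and let $\pi:\R^n\rightarrow \R^m$ be a linear surjection. Then $\pi(K)$ is a strictly convex body. If $\PP$ is a partition of $\pi(K)$ into chords, then
$$\{K\cap \pi^{-1}(C):C\in \PP\}$$
is a partition of $K$ into $(n-m+1)$-chords. It is Borel, or $\sigma$-compact, whenever $\PP$ is.
\end{lemma}
\begin{proof}
We have $\pi(\inte K)=\inte \pi(K)$, so $\pi(K)$ is strictly convex. For the same reason, if a line $L$ meets $\inte \pi(K)$, then the $(n-m+1)$-dimensional subspace $\pi^{-1}(L)$ meets $\inte K$. The last assertion holds because $L\mapsto \pi^{-1}(L)$ is continuous and injective.
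\end{proof}

Before turning to the construction, we record what cannot be done. A partition is called \textit{semialgebraic} if the associated equivalence relation is a semialgebraic set.

\begin{proposition}\label{limits}
Let $1\leq k<n$.
\begin{enumerate}[\upshape (a)]
\item No convex body $K\subseteq \R^n$ has a partition into $(n-1)$-chords.
\item No partition of $B^n$ into $k$-chords is compact.
\item If $n-k$ is odd, then no partition of $B^n$ into $k$-chords is semialgebraic.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Suppose that $\PP$ is such a partition, and let $\{q_j\}_{j\in \N}$ be dense in $\inte K$. We choose affine functions $F_j$ with $K\cap\{F_j=0\}\in \PP$, starting from any such $F_0$. Given $F_j$, take $y\in K$ with $F_j(y)>0$, letting $y=q_j$ if $F_j(q_j)>0$. The member of $\PP$ through $y$ is convex and misses $\{F_j=0\}$, so it misses the convex set $N_j=K\cap \{F_j\leq 0\}$. We can therefore write it as $K\cap\{F_{j+1}=0\}$ with $F_{j+1}<0$ on $N_j$.

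The sets $N_j$ increase and $q_j\in N_{j+1}$, so their union contains $\inte K$. On the other hand, the non-empty compact set $K\cap\{F_{j+1}\geq 0\}$ is contained in $\{F_j>0\}$. Thus some $x\in K$ satisfies $F_j(x)>0$ for all $j$. The member of $\PP$ through $x$ misses every $N_j$, and hence misses $\inte K$, a contradiction.

(b) Given a partition of $B^n$ into $k$-chords, let $c(x)$ be the centre of the $k$-chord through $x$, and put $M=c(B^n)$. If the partition is compact, then the map sending $x$ to its $k$-chord has a closed graph and so is continuous. Then $c$ is a retraction, and $M$ is compact and contractible. The directions of the $k$-chords form a vector bundle over $M$, which consequently has a continuous orthonormal frame $v_1,\dots,v_k$. The map
$$(y,u)\mapsto y+\sqrt{1-|y|^2}\,\sum_{i=1}^k u_iv_i(y)$$
is a continuous bijection, and thus a homeomorphism, from $M\times S^{k-1}$ to $S^{n-1}$. This is impossible because $S^{k-1}$ and $S^{n-1}$ are not homotopy equivalent.

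(c) If the partition is semialgebraic, then so is $c$. We use the Euler characteristic $\chi$ of semialgebraic sets, which is the usual one for compact sets. If all fibres of a semialgebraic surjection $X\rightarrow Y$ have Euler characteristic $e$, then $\chi(X)=e\chi(Y)$ \cite[Chapter 4, \S 2]{dries1998}. Applying this to $c:B^n\rightarrow M$ gives $\chi(M)=1$. Applying it to $c:S^{n-1}\rightarrow M$ then gives $\chi(S^{n-1})=\chi(S^{k-1})$, so $n-k$ is even.
\end{proof}

\section{Construction}

We first treat dimension three, where we cut the body into wedges around one chord and partition each wedge separately. Until Theorem \ref{main}, $K\subseteq \R^3$ is a strictly convex body.

Fix points $o\in \inte K$ and $z\in \partial K$, and a non-zero affine function $G$ with $G(o)=G(z)=0$. We say that an affine function $F$ is \textit{admissible} if
$$F(o)\leq 0<F(z).$$
A \textit{pivot} of $F$ is a point $p\in \partial K$ with $F(p)=0<G(p)$. An admissible function $F'$ is a \textit{successor} of $F$ at the pivot $p$ if $F-F'$ is a support of $K$ at $p$. Geometrically, the plane $\{F=0\}$ is turned towards $z$ about a line that touches $K$ at $p$.

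A \textit{sweep} is a sequence $\{F_j\}_{j\in \N}$ of admissible functions such that
\begin{enumerate}[(i)]
\item each $F_{j+1}$ is a successor of $F_j$, at a pivot that we denote by $p_j$, and
\item for every $x\in K$ with $G(x)>0$, there exists $j$ with $F_j(x)<0$.
\end{enumerate}

\textbf{Observations.} Let $F$ be admissible. It vanishes at a point $w_F$ of the half-open segment $[o,z)$, so
\begin{equation}\label{base}
w_F\in \inte K\quad\text{and}\quad F(w_F)=G(w_F)=0.
\end{equation}
The planes $\{F=0\}$ and $\{G=0\}$ are distinct, since only the second contains $z$. They thus cross along a line through $w_F$, and it follows that $F$ has infinitely many pivots.

Let $p$ be one of them. As $p\neq z$, there is a support $\ell$ at $p$ with $\ell(z)=F(z)$. Then $F-\lambda\ell$ is a successor of $F$ for every $0<\lambda<1$. Taking $\lambda$ close to $1$, we see that for such an $\ell$ and any point $x$,
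\begin{equation}\label{reach}
\text{if $\ell(x)>F(x)$, then some successor of $F$ is negative at $x$.}
\end{equation}

A sweep yields two partitions. The chords used during the $j$-th turn miss the pivot $p_j$, and the two partitions differ in whether a later or an earlier turn takes care of it.

\begin{proposition}\label{sweep}
Let $\{F_j\}_{j\in \N}$ be a sweep. Set $\ell_j=F_j-F_{j+1}$ and
$$W=\{x\in K: G(x)>0,\ F_0(x)\geq 0\}.$$
For all $j\in \N$, $0\leq t\leq 1$ and $s>0$, the set
$$C(j,t,s)=\{x\in K: F_j(x)=t\,\ell_j(x),\ \ \ell_j(x)=s\,G(x)\}$$
is a chord of $K$ that depends continuously on $(t,s)$. Moreover,
\begin{enumerate}[\upshape (a)]
\item the chords $C(j,t,s)$ with $0\leq t<1$ partition $W$, and
\item the chords $C(j,t,s)$ with $0<t\leq 1$, together with the chords $C(0,0,s)$, partition $W\setminus\{p_0\}$.
\end{enumerate}
In each case, distinct parameters give disjoint chords, and the partition is $\sigma$-compact.
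\end{proposition}
\begin{proof}
The function $H=F_j-t\ell_j=(1-t)F_j+tF_{j+1}$ is admissible. The plane $\{H=0\}$ contains $p_j$ and the interior point $w_H$ given by \eqref{base}. The function $\ell_j-sG$ is positive at $w_H$ and negative at $p_j$. Its zero set in this plane is therefore a line that meets the open segment from $w_H$ to $p_j$, and so meets $\inte K$. Thus $C(j,t,s)$ is a chord. Its two defining equations are independent and their coefficients are continuous in $(t,s)$. This gives the continuous dependence, and hence the $\sigma$-compactness of both families.

Since $\ell_j(p_j)=0<sG(p_j)$, we have $p_j\notin C(j,t,s)$. It follows from \eqref{positive} that $\ell_j>0$, and so also $G>0$, on $C(j,t,s)$.

(a) For each $x\in K$, the sequence $F_j(x)$ is non-increasing. So, by (ii), $W$ is the disjoint union of the sets
\begin{align*}
W_j&=\{x\in K: G(x)>0,\ F_j(x)\geq 0>F_{j+1}(x)\}\\
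&=\{x\in K: G(x)>0,\ 0\leq F_j(x)<\ell_j(x)\}.
\end{align*}
By the previous paragraph, $C(j,t,s)\subseteq W_j$ whenever $0\leq t<1$. Conversely, a point $x\in W_j$ lies on exactly one of these chords, namely the one with $t=F_j(x)/\ell_j(x)$ and $s=\ell_j(x)/G(x)$.

(b) In the same way, $W\cap\{F_0>0\}$ is the disjoint union of the sets
$$\{x\in K: G(x)>0,\ 0<F_j(x)\leq \ell_j(x)\},$$
and the $j$-th of them is partitioned by the chords $C(j,t,s)$ with $0<t\leq 1$. The rest of $W\setminus\{p_0\}$ is the set $\{x\in K:G(x)>0,\ F_0(x)=0,\ \ell_0(x)>0\}$, which is partitioned by the chords $C(0,0,s)$.
\end{proof}

For the ball, a sweep can be written down. Let $K=B^3$, $o=(0,0,0)$, $z=(0,0,1)$ and $G(x)=x_2$. For $a,b\in \R$ and $j\in \N$, define
$$E_{a,b}(x)=1-x_2-\frac{a+b}{\sqrt 2}\,x_1+ab\,(1-x_3),\qquad a_j=\frac{(-2)^{j+1}-1}{3}.$$
Thus $a_0,a_1,a_2,\dots$ is the sequence $-1,1,-3,5,-11,\dots$.

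\begin{proposition}\label{ball}
The functions $F_j=2^{-j}E_{a_j,a_{j+1}}$ form a sweep, and
$$W=\{x\in B^3:x_3\geq x_2>0\}.$$
The chords in Proposition \ref{sweep}(a), their images under the rotations about the $x_1$-axis through multiples of $\pi/4$, and the diameter on that axis form a partition of $B^3$. Using Proposition \ref{sweep}(b) in the wedge $W$ and leaving the other seven wedges unchanged gives a partition of $B^3\setminus\{p_0\}$.
\end{proposition}
\begin{proof}
The point $p(a)=(\sqrt2\,a,\,1,\,a^2)/(1+a^2)$ lies on the unit sphere and satisfies $G(p(a))>0$. Direct computation gives
$$E_{a,a}(x)=(1+a^2)\big(1-\langle p(a),x\rangle\big),\qquad E_{a,b}(p(c))=\frac{(c-a)(c-b)}{1+c^2}.$$
So $E_{a,a}$ is a support at $p(a)$, and $p_j=p(a_{j+1})$ is a pivot of $F_j$. The expression $E_{a,b}$ is symmetric in $a$ and $b$ and affine in each of them. Since $a_j=(a_{j+1}+a_{j+2})/2$, we get
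$$F_j-F_{j+1}=2^{-j-1}E_{a_{j+1},a_{j+1}},$$
which is a support at $p_j$. We have $F_0(x)=x_3-x_2$, so $F_j(o)\leq F_0(o)=0$, while $F_j(z)=2^{-j}$. This proves admissibility and (i).

If $x\in B^3$ and $x_2>0$, then $x_3<1$. The numbers $a_j$ alternate in sign and $|a_j|\rightarrow \infty$, so
$$2^jF_j(x)\leq 2+|a_j|+|a_{j+1}|-|a_j||a_{j+1}|(1-x_3)\longrightarrow -\infty .$$
This proves (ii). Finally, $W$ consists of the points of $B^3$ off the $x_1$-axis whose polar angle in the $(x_2,x_3)$-plane lies in $[\pi/4,\pi/2)$. Its eight rotated copies therefore partition the complement of that axis in $B^3$.
\end{proof}

This settles Knaster's problem for $B^3$. For a general body we have no formula, and we build a sweep by passing one point at a time.

\begin{proposition}\label{exist}
Suppose that $z$ is regular, and let $F$ be admissible.
\begin{enumerate}[\upshape (a)]
\item For every $q\in \inte K$ with $G(q)>0$, there are a successor $F'$ of $F$ and a successor $F''$ of $F'$ such that $F''(q)<0$.
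\item For every pivot $p$ of $F$, there is a sweep with $F_0=F$ and $p_0=p$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $T$ be a support at $z$. Since $G(o)=0<T(o)$, the set $L=\{G=T=0\}$ is a line through $z$. Let $\Pi$ be the plane $\{G=\gamma T\}$, where $\gamma=G(q)/T(q)>0$. It contains $L$ and $q$, and by \eqref{positive} we have $G>0$ on $(K\cap \Pi)\setminus\{z\}$. As $z$ is regular, $K\cap\Pi$ contains a disc $D$ tangent to $L$ at $z$.

We first find a successor $F'$ that is negative somewhere on $D$. The function $T$ is positive on $S=K\cap\{F=0\}$. Since $F$ has more than one pivot, it has a pivot $p$ that is not a strict maximum point of $G/T$ on $S$. Let $\ell$ be a support at $p$ with $\ell(z)=F(z)$.

We claim that $\ell-F$ does not vanish identically on $L$. Otherwise $\ell-F=\alpha T+\beta G$ for some $\alpha,\beta\in \R$. Evaluating at $w_F$ gives $\alpha>0$. Evaluating at $p$ then gives $\beta<0$ and $G(p)/T(p)=-\alpha/\beta$. At every other point $x\in S$ we have $\alpha T(x)+\beta G(x)=\ell(x)>0$, that is, $G(x)/T(x)<-\alpha/\beta$. This contradicts the choice of $p$.

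So $\ell-F$ vanishes at $z$ but not on the whole tangent line of $D$ at $z$. It is therefore positive at some $x\in D$, and \eqref{reach} gives a successor $F'$ of $F$ with $F'(x)<0$.

The line $\Pi\cap\{F'=0\}$ crosses the open segment from $x$ to $z$, which lies in $\inte K$. It thus cuts out a chord of $K$, whose endpoints $u$ and $v$ are pivots of $F'$. The points $z,u,v$ are not collinear, so we can write
$$q=z+\lambda(u-z)+\mu(v-z).$$
Since $0<T(q)=\lambda T(u)+\mu T(v)$, one of the coefficients is positive, say $\mu>0$. Let $\ell'$ be a support at $u$ with $\ell'(z)=F'(z)$. The function $\ell'-F'$ vanishes at $z$ and at $u$, so its value at $q$ is $\mu\,\ell'(v)>0$. Now \eqref{reach} gives $F''$.

(b) Let $F_0=F$, let $F_1$ be a successor of $F$ at $p$, and enumerate $\Q^3$ as $\{q_r\}_{r\in \N}$. Given $F_{2r+1}$, choose two consecutive successors $F_{2r+2}$ and $F_{2r+3}$ such that
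\begin{equation}\label{stage}
q_r\notin \inte K\quad\text{or}\quad G(q_r)\leq 0\quad\text{or}\quad F_{2r+3}(q_r)<0.
\end{equation}
This is possible by (a). The set $N=\bigcup_j\big(K\cap\{F_j<0\}\big)$ is an increasing union of convex sets and contains every rational point of the open set $U=\inte K\cap\{G>0\}$. Hence $U\subseteq N$.

Now let $x\in K$ satisfy $G(x)>0$. By strict convexity, the midpoint of $x$ and $z$ lies in $U$, so some $F_j$ is negative there. As $F_j(z)>0$, we get $F_j(x)<0$. This proves (ii).
\end{proof}

Three wedges are enough to assemble the whole body.

\begin{lemma}\label{three}
Let $p$ be a regular point of $K$. Then both $K$ and $K\setminus\{p\}$ have $\sigma$-compact partitions into chords of $K$.
\end{lemma}
\begin{proof}
Choose distinct regular points $z_1=p$, $z_2$ and $z_3$. By strict convexity, they are not collinear and their centroid $o$ lies in $\inte K$. Let $b_1(x),b_2(x),b_3(x)$ be the barycentric coordinates, with respect to $z_1,z_2,z_3$, of the orthogonal projection of $x$ to their plane. The set $\{b_1=b_2=b_3\}$ is a line through $o$, so it cuts out a chord $C$ of $K$. Reading indices modulo $3$, put
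$$G^i=b_i-b_{i+2},\qquad F^i=b_{i+1}-b_{i+2},\qquad W^i=K\cap\{G^i>0,\ F^i\geq 0\}.$$
A point $x\in K$ lies in $W^i$ exactly when $b_{i+2}(x)$ is minimal among its three coordinates and $b_i(x)$ is not. Unless all three coordinates are equal, this holds for exactly one $i$. So $K$ is the disjoint union of $C$, $W^1$, $W^2$ and $W^3$.

For each $i$, take $G=G^i$ and $z=z_{i+1}$. Then $G(o)=G(z)=0$, the function $F^i$ is admissible, and $z_i$ is a pivot of it. Proposition \ref{exist} gives a sweep with $F_0=F^i$ and $p_0=z_i$. By Proposition \ref{sweep}, both $W^i$ and $W^i\setminus\{z_i\}$ have $\sigma$-compact partitions into chords. We combine $C$ with the partitions of $W^2$, of $W^3$, and of either $W^1$ or $W^1\setminus\{z_1\}$.
\end{proof}

The punctured partitions are what allows us to raise the dimension, since a body can be sliced into three-dimensional sections that have a single point in common.

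\begin{theorem}\label{main}
Let $K\subseteq \R^n$ be a strictly convex body, and let $1\leq k<n$. Then $K$ has a partition into $k$-chords if and only if $k\leq n-2$. In that case it has a Borel one, which can be taken to be $\sigma$-compact if $k=n-2$.

For $K=B^n$ and every $1\leq k\leq n-2$, there is an explicitly defined partition into $k$-chords that is $\sigma$-compact and consists of countably many semialgebraic families.
\end{theorem}
\begin{proof}
The case $k=n-1$ is excluded by Proposition \ref{limits}(a). Let $k\leq n-2$ and $m=n-k+1\geq 3$, and apply Lemma \ref{lift} to the projection onto the first $m$ coordinates, which maps $B^n$ onto $B^m$. It remains to partition a strictly convex body $K\subseteq \R^m$ into chords. The case $m=3$, which corresponds to $k=n-2$, is covered by Proposition \ref{ball} and Lemma \ref{three}. So assume that $m\geq 4$.

After an isometry, the origin is a regular point of $K$ and $x_m$ is a support there. For $c\in \R^{m-3}$, put $\rho=(1+|c|^2)^{-1/2}$ and define a linear map $\Phi_c:\R^3\rightarrow \R^{m-3}\times \R^3$ by
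$$\Phi_c(v_1,v_2,v_3)=(\rho^2v_3\,c,\ \rho v_1,\ \rho v_2,\ \rho^2v_3).$$
We have $|\Phi_c(v)|=\rho|v|$, and the image of $\Phi_c$ is the subspace
$$A_c=\{x\in \R^m:(x_1,\dots,x_{m-3})=x_m\,c\}.$$
Every point of $K\setminus\{0\}$ has $x_m>0$, and so lies in exactly one $A_c$. Since $A_c$ is not contained in $\{x_m=0\}$, the set $K_c=\Phi_c^{-1}(K)$ is a strictly convex body in $\R^3$ with the origin as a regular point, and $\Phi_c$ maps chords of $K_c$ to chords of $K$. Take a partition of $K_0$ into chords, and a partition of $K_c\setminus\{0\}$ into chords for every $c\neq 0$. Their images under the maps $\Phi_c$ together form a partition $\PP$ of $K$ into chords.

Suppose first that $K$ is a unit ball, so that $K=\{x:|x|^2\leq 2x_m\}$. Then $K_c=\{v:|v|^2\leq 2v_3\}$ for every $c$. Fix an isometry from $B^3$ onto this ball that takes $p_0=(\sqrt2,1,1)/2$ to the origin, and use the two partitions of Proposition \ref{ball}. For a fixed wedge and a fixed $j$, the resulting chords of $K$ depend continuously and semialgebraically on $(c,t,s)$, and these parameters range over a $\sigma$-compact semialgebraic set. The images of the diameter form one more such family. This proves the statement about the ball.

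For a general $K$, we use the partitions given by Lemma \ref{three}, and we check that the choices behind them can be made Borel in $c$. The relation $v\in K_c$ is closed in $(c,v)$. The relation $v\in \inte K_c$ is open, being equivalent to $\Phi_c(v)\in \inte K$. The $\sigma$-compact relations on Euclidean spaces include the open and the closed ones, and are preserved by finite unions, finite intersections and projections. Identifying affine functions on $\R^3$ with points of $\R^4$, we note the following.
\begin{itemize}
\item The point $v$ is regular for $K_c$ if and only if $v\notin \inte K_c$ and there is $y\neq v$ such that $y+|y-v|B^3\subseteq K_c$. The inclusion is a closed condition on $(c,v,y)$.
\item The function $\ell$ is a support of $K_c$ at $v$ if and only if $v\in K_c$, $\ell\neq 0$, $\ell(v)=0$ and $\ell\geq 0$ on $\inte K_c$. The last requirement is a closed condition on $(c,\ell)$.
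\end{itemize}
So these two relations are $\sigma$-compact. The same then holds for being a pivot, for being a successor, and for \eqref{stage}, with $c,o,z,G$ among the variables.

The construction in Lemma \ref{three} consists of choosing the pair $(z_2,z_3)$ and then, for each of the three wedges, the function $F_1$ and the pairs $(F_{2r+2},F_{2r+3})$ in the proof of Proposition \ref{exist}(b). Each choice is always possible, and it is constrained by a $\sigma$-compact relation with $c$ and finitely many earlier choices. By repeated use of Theorem \ref{dst}(b), all of them can be taken to be Borel functions of $c$.

The chords of $\PP$ that come from the wedges are then an injective Borel function of $(c,i,j,t,s)$ on a Borel set of parameters, where $i$ is the index of the wedge. The remaining chords, one in each $A_c$, are an injective Borel function of $c$. By Theorem \ref{dst}(a), $\PP$ is Borel.
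\end{proof}

\end{document}
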